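\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{esint}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\II}{II}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\midp}{mid}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the mass gap estimate]{A short proof of the mass gap estimate under integral Ricci curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short variational proof of the fundamental gap estimate of Ramos Oliv\'e, Rose, Wang, and Wei for domains in manifolds whose negative Ricci curvature is small in $L^p$, $p>n/2$. It needs no Harnack inequality, Sobolev inequality, or boundary barrier. Beyond textbook facts, it uses only the comparison estimates of Petersen and Wei. The proof also shows that the bounds on the second fundamental form and on the sectional curvature near the boundary can be dropped.

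\bigskip
\noindent\textbf{Keywords.} mass gap, integral Ricci curvature, rolling ball condition, median
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold of dimension $n\geq2$ without boundary. By a \emph{domain} we mean a nonempty, bounded, connected open set $\Omega\subset M$ whose closure is a smooth manifold with boundary $\partial\Omega\neq\emptyset$. We write $0<\lambda_1<\lambda_2\leq\ldots$ for its Dirichlet eigenvalues and
\[
\Gamma=\Gamma(\Omega):=\lambda_2-\lambda_1>0
\]
for its \emph{mass gap}, also known as the \emph{fundamental gap}.

Convex domains in $\R^n$ satisfy the sharp bound $\Gamma\geq3\pi^2\diam(\Omega)^{-2}$ of Andrews and Clutterbuck \cite{AC}, whereas in hyperbolic space convexity and diameter give no lower bound \cite{BCNSWW}. Estimates in which a rolling ball condition replaces convexity are due to Cheng and Oden \cite{CO} in $\R^n$, and to Oden, Sung, and Wang \cite{OSW} under a pointwise lower Ricci bound. Ramos Oliv\'e, Rose, Wang, and Wei \cite{RRWW} extended the latter to integral Ricci bounds. The purpose of this note is to give a short proof of their theorem, in a stronger form.

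The statement needs some notation. Let $|E|$ be the volume of $E\subset M$, let $\fint_E$ be the average over $E$, and let $B_r(x)$ be the open geodesic ball. Distances and diameters are measured in $M$. If $\rho_-$ is the negative part of the lowest eigenvalue of the Ricci tensor, we put
\[
\kappa(x,p,r):=r^2\left(\fint_{B_r(x)}\rho_-^p\right)^{1/p},\qquad
\kappa(p,r):=\sup_{x\in M}\kappa(x,p,r).
\]
For a domain $\Omega$ we set $d(x):=\dist(x,\partial\Omega)$ and $\Omega_t:=\{x\in\Omega\colon d(x)\geq t\}$.

\begin{definition}
A domain $\Omega$ satisfies the \emph{interior rolling $R$-ball condition} if every $y\in\partial\Omega$ admits a ball $B_R(q)\subset\Omega$ whose closure meets $\partial\Omega$ exactly in $y$.
\end{definition}

\begin{theorem}\label{main}
Let $2p>n\geq2$. There are explicitly computable constants $\eps=\eps(n,p)>0$ and $C(n)>0$ with the following property. Let $D,R>0$, and let $M$ be a complete $n$-manifold with $\kappa(p,D)\leq\eps$. If a domain $\Omega\subset M$ with $\diam\Omega\leq D$ satisfies the interior rolling $R$-ball condition, then
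\[
\Gamma(\Omega)\geq\frac1{R^2}\exp\left(-C(n)\Big(\frac DR\Big)^n\right).
\]
\end{theorem}

The main result of \cite{RRWW}, Theorem~1.2 there, is a bound $\Gamma(\Omega)\geq C(n,p,D,R,H,K)>0$ under the same hypotheses and three more: $\II_{\partial\Omega}\leq H$, $|\Sec|\leq K$ on $\Omega\setminus\Omega_R$, and $R\leq R_0(K,H)$. It is therefore contained in Theorem~\ref{main}. This remains so if $D$ bounds the intrinsic diameter of $\Omega$, which is at least the diameter in $M$.

The proof in \cite{RRWW} verifies the hypotheses of a general gap criterion from \cite{OSW}. One of them is a Neumann eigenvalue bound, obtained from an isoperimetric inequality and the theory of John domains. Another is a Harnack inequality for the first eigenfunction up to the boundary, obtained from the Sobolev inequality of \cite{DWZ}, Moser iteration for the gradient, and barrier functions. The approach of Lierl and Saloff-Coste \cite{LSC} to inner uniform domains also depends on controlling the first eigenfunction up to the boundary. We neither use nor recover these estimates. Their place is taken by the following inequality, which holds without curvature or rolling ball assumptions.

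\begin{proposition}\label{log}
Let $\Omega$ be a domain, and let $v$ be a linear combination of its first two Dirichlet eigenfunctions with $\fint_\Omega v^2=1$. Then for every $t>0$
\[
\int_{\Omega_t}\left|\nabla\arsinh\frac{v}{t\sqrt\Gamma}\right|^2\leq\frac{2|\Omega|}{t^2}.
\]
\end{proposition}

The proof consists of inserting one test function into the Rayleigh quotient for $\lambda_1$. To deduce Theorem~\ref{main}, we choose $v$ with median zero on one interior ball and find a second interior ball on which its median has modulus at least $1/2$. Medians commute with $\arsinh$, so for small $\Gamma$ the median of the function in Proposition~\ref{log} changes by an amount of order $\log(1/\Gamma)$ between the two balls. The proposition bounds this change independently of $\Gamma$.

The tools have well-known sources. Proposition~\ref{log} quantifies the classical proof that the ground state is unique by the convexity inequality for gradients \cite[Theorems 7.8 and 11.8]{LL}, and it plays the role of Moser's logarithmic estimate \cite{Moser}. Our comparison of medians, Lemma~\ref{median}, is a version for functions of the weak isoperimetric inequality in \cite[Section 4]{DWZ}, which \cite{RRWW} uses as well. We prove it by cutting geodesics in half, as in Gromov \cite{Gromov} and Cheeger--Colding \cite{CC}; for integral curvature see also \cite[Section 2.4]{TZ} and \cite{Chen}. Chaining and telescoping over balls are standard \cite{HK}, and the use of medians in place of means goes back to John and Str\"omberg, see \cite{Stromberg}.

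Section~\ref{prelim} recalls the comparison estimates and draws two consequences from the rolling ball condition. Section~\ref{medians} treats medians. Proposition~\ref{log} and Theorem~\ref{main} are proved in Section~\ref{gap}.

\section{Preliminaries on integral Ricci curvature and rolling balls}\label{prelim}

Off the point $x\in M$ and its cut locus, define
\[
\psi_x:=\left(\Delta\dist(x,\cdot)-\frac{n-1}{\dist(x,\cdot)}\right)_+.
\]
We quote the Laplacian and volume comparison of Petersen and Wei in the form given in \cite[Theorem 2.1]{DWZ}.

\begin{theorem}[\cite{PW97,PW01}]\label{PW}
Let $p>n/2$, $x\in M$, and $r>0$.
\begin{itemize}
\item[(i)] With $\Lambda:=\frac{(n-1)(2p-1)}{2p-n}$,
\[
r\left(\fint_{B_r(x)}\psi_x^{2p}\right)^{\frac1{2p}}\leq\big(\Lambda\,\kappa(x,p,r)\big)^{1/2}.
\]
\item[(ii)] There is an explicit $\eps_0=\eps_0(n,p)>0$ such that $\kappa(x,p,r)\leq\eps_0$ implies $|B_r(x)|\leq2(r/s)^n|B_s(x)|$ for $0<s\leq r$.
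\end{itemize}
\end{theorem}

From now on we fix
\[
\delta:=10^{-6n},\qquad\eps:=\tfrac12\min\{\eps_0,\delta^2/\Lambda\},
\]
and assume $\kappa(p,D)\leq\eps$. Part (ii) at radius $D$ gives $\kappa(x,p,r)\leq2^{1/p}(r/D)^{2-n/p}\eps\leq2\eps$ for $r\leq D$. Hence Theorem~\ref{PW} and H\"older's inequality yield, for all $x\in M$ and $0<s\leq r\leq D$,
\begin{align}
|B_r(x)|&\leq2(r/s)^n|B_s(x)|,\label{doubling}\\
r\fint_{B_r(x)}\psi_x&\leq\delta.\label{psi}
\end{align}
Curvature enters only through these two inequalities. The letter $C$ denotes computable constants that depend only on $n$ and may change from line to line.

\begin{lemma}\label{rolling}
Let $\Omega$ be as in Theorem~\ref{main}.
\begin{itemize}
\item[(a)] We have $R\leq D$ and $\lambda_2\leq CR^{-2}$.
\item[(b)] For $0<\tau<R$ the set $\Omega_\tau$ is connected, and every point of $\Omega$ lies within distance $\tau$ of a point of $\Omega_\tau$.
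\end{itemize}
\end{lemma}

\begin{proof}
For $y\in\partial\Omega$ let $\gamma_y$ be the unit speed geodesic leaving $y$ along the inward normal, and let $B_R(q)$ be a rolling ball at $y$. Then $\dist(q,y)=d(q)=R$, so $R\leq D$. Shortest geodesics to $\partial\Omega$ meet it orthogonally, so $q=\gamma_y(R)$. For $0<s\leq R$ the closed ball of radius $s$ about $\gamma_y(s)$ lies in $\overline{B_R(q)}$. Thus $d(\gamma_y(s))=s$, and $y$ is the only boundary point nearest to $\gamma_y(s)$.

(a) The balls of radius $R/3$ about the two points $z=\gamma_y(R/3)$ and $z=\gamma_y(R)$ are disjoint and lie in $\Omega$. By \eqref{doubling}, both functions $(R/3-\dist(z,\cdot))_+$ have Rayleigh quotient at most $2^{n+1}(6/R)^2$. Now apply the min-max principle.

(b) If $x\in\Omega$ has $d(x)\leq\tau$ and $y$ is a nearest boundary point, then $x=\gamma_y(d(x))$. So $y=y(x)$ is unique, and by compactness of $\partial\Omega$ it depends continuously on $x$. Send each such $x$ to $\gamma_{y(x)}(\tau)$, and leave the points of $\Omega_\tau$ fixed. The two rules agree where $d=\tau$. They define a continuous map of the connected set $\Omega$ onto $\Omega_\tau$ which moves points by at most $\tau$.
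\end{proof}

\section{Poincar\'e type inequalities for medians}\label{medians}

The \emph{median} $m(f,B)$ of a continuous function $f\colon M\to\R$ on a ball $B$ is the number $m$ for which $\{f\leq m\}$ and $\{f\geq m\}$ each fill at least half of $B$. It is unique: if $m<m'$ both had this property, the open set $B\cap\{m<f<m'\}$ would be null, hence empty, contradicting the connectedness of $B$. Consequently $m(f,B)$ is $1$-Lipschitz in $f$ for the supremum norm, and
\begin{equation}\label{commute}
m(\Phi\circ f,B)=\Phi(m(f,B))\quad\text{for continuous monotone }\Phi\colon\R\to\R.
\end{equation}

\begin{lemma}\label{median}
Let $f$ be Lipschitz on $M$, let $0<r\leq D/3$, and let $B',B''\subset B_r(x)$ be balls of radii at least $r/20$. Then
\[
|m(f,B')-m(f,B'')|\leq Cr\fint_{B_{3r}(x)}|\nabla f|.
\]
\end{lemma}

\begin{proof}
We may assume $a:=m(f,B')<b:=m(f,B'')$. Put $B:=B_r(x)$ and
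\[
h:=\min\left\{1,\frac{(f-a)_+}{b-a}\right\},\qquad
I:=\fint_B\fint_B|h(y)-h(z)|\,\drm z\,\drm y.
\]
Since $B$ lies in the ball of radius $2r$ about any of its points, \eqref{doubling} gives $|B'|,|B''|\geq|B|/(2\cdot40^n)$. Moreover, $h=0$ on at least half of $B'$ and $h=1$ on at least half of $B''$. Hence
\begin{equation}\label{lower}
I\geq(4\cdot40^n)^{-2}.
\end{equation}

Almost every pair $(y,z)$ is joined by a unique minimizing geodesic. Let $\midp(y,z)$ be its midpoint. By the triangle inequality and symmetry,
\[
I\leq2\fint_B\fint_B|h(z)-h(\midp(y,z))|\,\drm z\,\drm y.
\]
Fix $y\in B$, and write the volume element in polar coordinates about $y$ as $\cA(t,\theta)\,\drm t\,\drm\theta$. Up to a null set, $B_{2r}(y)\supset B$ is given by $0<t<\ell(\theta)$, where $\ell(\theta)$ is the smaller of $2r$ and the cut distance. Since $\partial_t\log\cA=\Delta\dist(y,\cdot)$, the function $J:=t^{1-n}\cA$ satisfies $\partial_tJ\leq\psi_yJ$. For $0<s<\ell(\theta)$ let
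\[
\eta(t):=\big|h(\exp_yt\theta)-h(\exp_y\tfrac s2\theta)\big|\in[0,1].
\]
For almost every $\theta$ we have $\partial_t(\eta J)\leq(|\nabla h|+\psi_y)J$ at almost every $t<\ell(\theta)$. As $\eta(s/2)=0$, integration over $[s/2,s]$ gives
\[
\eta(s)\cA(s,\theta)\leq\int_{s/2}^s(|\nabla h|+\psi_y)\Big(\frac st\Big)^{n-1}\cA\,\drm t
\leq2^{n-1}\int_0^{\ell(\theta)}(|\nabla h|+\psi_y)\cA\,\drm t.
\]
We integrate in $s$ and $\theta$, and use $B_{2r}(y)\subset B_{3r}(x)$ and \eqref{psi}:
\begin{align*}
\int_B|h(z)-h(\midp(y,z))|\,\drm z
&\leq2^nr\int_{B_{2r}(y)}(|\nabla h|+\psi_y)\\
&\leq2^n|B_{3r}(x)|\left(r\fint_{B_{3r}(x)}|\nabla h|+\delta\right).
\end{align*}
Since $|B_{3r}(x)|\leq2\cdot3^n|B|$, averaging over $y$ and using \eqref{lower} gives
\[
r\fint_{B_{3r}(x)}|\nabla h|+\delta\geq\frac{I}{4\cdot6^n}\geq\frac1{64\cdot9600^n}\geq2\delta.
\]
As $|\nabla h|\leq|\nabla f|/(b-a)$, the claim follows with $C=1/\delta$.
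\end{proof}

Summing over dyadic scales, we can bound a function by its medians on nearby balls.

\begin{lemma}\label{telescope}
There is a constant $C_1=C_1(n)$ with the following property. Let $f$ be Lipschitz on $M$ with compact support, let $\Omega$ be a domain, and let $0<r\leq D/6$. Suppose that each ball $B_r(x)$, $x\in\Omega$, contains a ball $B'$ of radius $r/20$ with $|m(f,B')|\leq\mu$. Then
\[
\|f\|_{L^2(\Omega)}\leq\mu|\Omega|^{1/2}+C_1r\|\nabla f\|_{L^2(M)}.
\]
\end{lemma}

\begin{proof}
Put $r_k:=2^{-k}r$ and $G_s(x):=\fint_{B_s(x)}|\nabla f|$. For $x\in\Omega$, the medians of $f$ on the balls $B',B_{r_0}(x),B_{r_1}(x),\ldots$ converge to $f(x)$ by continuity. Lemma~\ref{median}, applied to consecutive balls, gives
\begin{equation}\label{pointwise}
|f(x)|\leq\mu+C\sum_{k\geq0}r_kG_{3r_k}(x).
\end{equation}
If $\dist(x,y)<s\leq D/2$, then $|B_s(y)|\leq|B_{2s}(x)|\leq2^{n+1}|B_s(x)|$. So by Jensen's inequality and Fubini's theorem,
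\[
\int_MG_s^2\leq\int_M|\nabla f|^2(y)\int_{B_s(y)}\frac{\drm x}{|B_s(x)|}\,\drm y\leq2^{n+1}\int_M|\nabla f|^2.
\]
It remains to take $L^2(\Omega)$-norms in \eqref{pointwise} and to use $\sum r_k=2r$.
\end{proof}

\section{The logarithmic inequality and the fundamental gap estimate}\label{gap}

Let $u_1,u_2$ be real eigenfunctions for $\lambda_1,\lambda_2$ with $\fint_\Omega u_i^2=1$. They are smooth up to $\partial\Omega$, so their extensions by zero are Lipschitz on $M$. The functions in Proposition~\ref{log} are $v_\alpha:=u_1\cos\alpha+u_2\sin\alpha$, $\alpha\in\R$, and they satisfy
\begin{equation}\label{energy}
\int_\Omega v_\alpha^2=|\Omega|,\qquad\int_M|\nabla v_\alpha|^2\leq\lambda_2|\Omega|.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{log}]
On $\overline\Omega$ define
\[
\phi:=\sqrt\Gamma\,\min\{d,t\},\qquad w:=\sqrt{v^2+\phi^2}.
\]
The function $w$ is Lipschitz, positive in $\Omega$, and zero on $\partial\Omega$. Hence $\int_\Omega|\nabla w|^2\geq\lambda_1\int_\Omega w^2\geq\lambda_1|\Omega|$. From $w\nabla w=v\nabla v+\phi\nabla\phi$, \eqref{energy}, and $|\nabla\phi|^2\leq\Gamma$ we obtain
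\[
\int_\Omega\frac{|\phi\nabla v-v\nabla\phi|^2}{v^2+\phi^2}
=\int_\Omega\left(|\nabla v|^2+|\nabla\phi|^2-|\nabla w|^2\right)
\leq(\lambda_2+\Gamma-\lambda_1)|\Omega|=2\Gamma|\Omega|.
\]
Almost everywhere on $\Omega_t$ we have $\phi=t\sqrt\Gamma$ and $\nabla\phi=0$. There the integrand on the left equals
\[
t^2\Gamma\,\frac{|\nabla v|^2}{v^2+t^2\Gamma}=t^2\Gamma\left|\nabla\arsinh\frac v{t\sqrt\Gamma}\right|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{rolling}(a) there is a constant $0<c(n)\leq1/120$ such that $t:=c(n)R$ and $r:=20t$ satisfy
\begin{equation}\label{scale}
r\leq D/6,\qquad C_1r\sqrt{\lambda_2}\leq\tfrac12.
\end{equation}
Put $N:=2(D/t)^n$. For $x\in\Omega$, the ball $B_D(x)$ contains $\Omega$ up to a null set, so $|B_t(x)|\geq|\Omega|/N$ by \eqref{doubling}. Choose a maximal family of disjoint balls $U_i=B_t(x_i)$, $i=1,\ldots,k$, with centers in $\Omega_{16t}$. By maximality the balls $B_{2t}(x_i)$ cover $\Omega_{16t}$.

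\medskip
\emph{Step 1: two balls with different medians.}
The continuous function $\alpha\mapsto m(v_\alpha,U_1)$ takes opposite values at $0$ and $\pi$. We can therefore choose $v=v_\alpha$ with
\[
m(v,U_1)=0.
\]
By Lemma~\ref{rolling}(b), every $x\in\Omega$ lies within $18t$ of some $x_i$, and then $U_i\subset B_r(x)$. Lemma~\ref{telescope}, \eqref{energy}, and \eqref{scale} now give $1\leq\max_i|m(v,U_i)|+\frac12$. Thus for some $j$
\[
|m(v,U_j)|\geq\tfrac12.
\]

\medskip
\emph{Step 2: joining the two balls.}
The balls $B_{2t}(x_i)$ cover the connected set $\Omega_{16t}$ and are centered in it. Hence $x_1$ is joined to $x_j$ by a sequence of distinct centers in which consecutive ones, say $x_i$ and $x_{i'}$, are less than $4t$ apart. In particular $U_i,U_{i'}\subset B_{5t}(x_i)$. We apply Lemma~\ref{median} along this sequence to $g:=\arsinh\big(v/(t\sqrt\Gamma)\big)$. Together with Step~1 and \eqref{commute}, this gives
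\[
\arsinh\frac1{2t\sqrt\Gamma}\leq|m(g,U_j)-m(g,U_1)|
\leq\frac{CNt}{|\Omega|}\sum_{i=1}^k\int_{B_{15t}(x_i)}|\nabla g|.
\]
The balls $B_{15t}(x_i)$ lie in $\Omega_t$. If $z\in B_{15t}(x_i)$, then $U_i\subset B_{16t}(z)\subset B_{31t}(x_i)$. Since the $U_i$ are disjoint, \eqref{doubling} shows that for given $z$ this happens for at most $2\cdot31^n$ indices $i$. The Cauchy--Schwarz inequality and Proposition~\ref{log} therefore yield
\[
\log\frac1{t\sqrt\Gamma}\leq\arsinh\frac1{2t\sqrt\Gamma}
\leq\frac{CNt}{|\Omega|}\int_{\Omega_t}|\nabla g|\leq CN.
\]
Since $t=c(n)R\leq R$, we conclude that
\[
\Gamma\geq t^{-2}e^{-2CN}\geq R^{-2}\exp\big(-C(n)(D/R)^n\big).\qedhere
\]
\end{proof}

\end{document}
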